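\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\title{A hypergraph Mantel's Theorem with fewer than $r/4$ tents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chao and Yu proved that a family of $\lfloor r/2\rfloor$ triangle-like $r$-uniform hypergraphs, called tents, has Tur\'an density $r!/r^r$. I\v{l}kovi\v{c} and Yan showed that the first $\lceil r/e\rceil$ tents suffice. The constant $1/e$ is the limit of their entropy method, and they asked whether it is the true threshold. We show that it is not: for some $\kappa>0$ and all large $r$, the first $(1/4-\kappa)r$ tents already have Tur\'an density $r!/r^r$. Moreover, for large $n$ the only extremal hypergraph on $n$ vertices is the balanced complete $r$-partite one.
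\end{abstract}

\section{Introduction}

Let $\cF$ be a family of $r$-uniform hypergraphs, or \emph{$r$-graphs}. An $r$-graph is \emph{$\cF$-free} if none of its subgraphs is a copy of a member of $\cF$. We study two quantities.
\begin{itemize}
\item The \emph{Tur\'an number} $\mathrm{ex}(n,\cF)$ is the largest size of an $n$-vertex $\cF$-free $r$-graph.
\item The \emph{Tur\'an density} $\pi(\cF)$ is the limit of $\mathrm{ex}(n,\cF)/\binom nr$ as $n\to\infty$.
\end{itemize}
Mantel's Theorem gives $\pi(K_3)=1/2$, and the Erd\H{o}s--Stone Theorem determines all Tur\'an densities of graphs. For $r\ge3$ few exact values are known; see the survey \cite{Kee}.

The smallest positive Tur\'an density of $r$-graphs is $r!/r^r$, the limiting density of the balanced complete $r$-partite $r$-graph $T^r(n)$. To extend Mantel's Theorem, one looks for triangle-like $r$-graphs whose exclusion forces this value. The \emph{tent} $\Delta_{(r-i,i)}$ has three edges. One is the \emph{base}. The other two meet the base in complementary sets of sizes $r-i$ and $i$, and meet each other in a single vertex, the \emph{apex}. For $k\le r/2$, put
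\[\cF_{r,k}=\{\Delta_{(r-i,i)}\mid 1\le i\le k\}.\]
The equality $\pi(\cF_{r,1})=r!/r^r$ holds for $r=3$ by Frankl and F\"uredi \cite{FF83} and for $r=4$ by Pikhurko \cite{Pik}, but it fails for $r=5,6$ \cite{FF89}. Chao and Yu \cite{CY} used entropy to prove $\pi(\cF_{r,\lfloor r/2\rfloor})=r!/r^r$ for all $r$, and Liu \cite{L} found the corresponding Tur\'an number. I\v{l}kovi\v{c} and Yan then reduced the number of tents.

\begin{theorem}[\cite{IY}]\label{thm:IY}
If $r\ge4$ and $k=\lceil r/e\rceil$, then $\pi(\cF_{r,k})=r!/r^r$, and $T^r(n)$ is the unique extremal $r$-graph for large $n$.
\end{theorem}

Ma and Zhu \cite{MZ} proved the density statement for the largest $k$ with $\sum_{i=k}^r1/i>1$. This is $r/e+O(1)$, and the underlying optimisation problem allows nothing smaller. In the other direction, a construction in \cite{CY} gives $\pi(\cF_{r,k})>r!/r^r$ for $k$ up to about $0.11r$. I\v{l}kovi\v{c} and Yan \cite[Question 5.1]{IY} asked whether this strict inequality holds for all $k<\lfloor r/e\rfloor$. We answer this in the negative.

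\begin{theorem}\label{thm:density}
There are $\kappa>0$ and $r_0$ such that $\pi(\cF_{r,k})=r!/r^r$ whenever $r\ge r_0$ and $(1/4-\kappa)r\le k\le r/2$.
\end{theorem}

\begin{theorem}\label{thm:exact}
For $r$ and $k$ as in Theorem \ref{thm:density} and all sufficiently large $n$, the unique largest $\cF_{r,k}$-free $r$-graph on $n$ vertices is $T^r(n)$.
\end{theorem}

A constant weight code with Hamming distance greater than $2k$ admits no homomorphism from a member of $\cF_{r,k}$. For such codes, $1/e$ is the constant given by the Singleton-type bound, and Johnson's bound \cite{Joh} does better. Our main idea is to make Johnson's bound applicable to arbitrary tent-free hypergraphs. We order the vertices randomly and keep the edges that lexicographically precede all nearby edges. These form a code, and the absence of tents gives a lower bound on the probability that an edge is kept. This is modelled on the random ordering proof of the Caro--Wei Theorem \cite{AS}. We combine it with a random form of Motzkin--Straus symmetrisation \cite{MS}.

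Section \ref{sec:method} develops these tools. Theorems \ref{thm:density} and \ref{thm:exact} are proved in Sections \ref{sec:density} and \ref{sec:exact}. Section \ref{sec:remarks} discusses the remaining gap and two applications.

\section{The random ordering method}\label{sec:method}

An $r$-graph is \emph{$\cF$-hom-free} if no member of $\cF$ has a homomorphism to it. Throughout Sections \ref{sec:method} and \ref{sec:density}, $r$ is large, $0.24r\le k\le r/2$, and $H$ is a finite $\cF_{r,k}$-hom-free $r$-graph on $V$, identified with its edge set. The vertices have weights $x_v>0$ with sum $r$. We write $x(D)=\sum_{v\in D}x_v$ and $x^D=\prod_{v\in D}x_v$, and put
\[P=P(x)=\sum_{A\in H}x^A.\]
The \emph{blowup density} of $H$ is $b(H)=r!r^{-r}\sup_xP(x)$. It is standard that $\pi(\cF)$ is the supremum of $b(H)$ over $\cF$-hom-free $H$ \cite{Kee}, so our aim is to prove $P\le1$.

The \emph{link} of a set $S$ is $H_S=\{A\setminus S\mid S\subset A\in H\}$. Two edges $A,A'$ of $H$, or of a link, are \emph{close} if $|A\setminus A'|\le k$. Asymptotic notation refers to $r\to\infty$ and is uniform in $H$, $x$ and the edge under consideration.

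For a function $g$, put $\bar g(t)=\frac1t\int_0^tg$. We often use \emph{Chebyshev's integral inequality} in the following form. A weighted mean of a nondecreasing function over an interval does not decrease if the weight is multiplied by a nonnegative nondecreasing function. Nor does it decrease if the interval is extended to the right, and it is at most the value at the right endpoint.

\subsection{Intersecting families}

Fix $A\in H$. For $w\notin A$, let
\[\cU_w=\{D\subset A\mid A\setminus A'\subset D\text{ for some edge }A'\ni w\},\]
and define $\cG_w\subset\cU_w$ in the same way using only edges $A'$ close to $A$. For $u\in A$, let $\cU_u=\cG_u=\{D\subset A\mid u\in D\}$. These are up-sets, and $T\in\cU_v$ exactly when $v$ lies in an edge of $H_{A\setminus T}$. For $T\subset A$, put
\[W(T)=\{w\mid T\in\cU_w\text{ and }T-u\in\cU_w\text{ for all }u\in T\}.\]
Thus $W(T)$ consists of the vertices outside $T$ that are adjacent in $H_{A\setminus T}$ to every vertex of $T$. It grows with $T$.

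The next observation underlies the entropy inequalities of \cite{CY}. Intersecting families are used in a similar way by Chen, Liu, Yang and Zhu \cite{CLYZ}.

\begin{lemma}\label{lem:cross}
Every member of $\cG_v$ meets every member of $\cU_v$.
\end{lemma}
\begin{proof}
Otherwise $v\notin A$, and there are edges $A',A''\ni v$ with $1\le i=|A\setminus A'|\le k$ and $A\setminus A'\subset A''$. We can then map $\Delta_{(r-i,i)}$ onto $A,A',A''$, sending the base to $A$ and the apex to $v$.
\end{proof}

Choose a \emph{ground set} $A^*\subset A$, which is $A$ unless stated otherwise. Give its vertices independent uniform \emph{labels} $\ell_u\in[0,1]$, and let $T_\tau=\{u\in A^*\mid\ell_u\le\tau\}$. Define
\[U_\tau=\sum_{v:\,T_\tau\in\cU_v}x_v,\qquad G_\tau=\sum_{v:\,T_\tau\in\cG_v}x_v,\]
\[\gamma_v(\tau)=\min\{1,\PP(T_\tau\in\cG_v)/\tau\},\qquad \gamma=\frac1r\sum_vx_v\gamma_v.\]
We need two classical facts. First, every up-set $\mathcal A$ satisfies
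\begin{equation}\label{eq:power}
\PP(T_{\tau^a}\in\mathcal A)\le\PP(T_\tau\in\mathcal A)^a\qquad(a\ge1);
\end{equation}
see \cite[Theorem 2.38]{Gri}. Second, the lower shadow of a uniform intersecting family is at least as large as the family, by Katona \cite{Kat}.

\begin{lemma}\label{lem:upsets}
The following hold for every ground set and every vertex $v$.
\begin{enumerate}[label=(\roman*)]
\item $\gamma_v$ is nondecreasing, and $\PP(T_\tau\in\cG_v)=\tau\gamma_v(\tau)$ for $\tau\le1/2$.
\item $\PP(T_{1-\sigma}\in\cU_v)\le1-\sigma\gamma_v(\sigma)$ for $0<\sigma\le1$.
\item $\PP(v\in W(T_{1-s}))\le1-\bar\gamma_v(s)$ for $0<s\le1/6$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\cG_v$ is intersecting, $\PP(T_{1/2}\in\cG_v)\le1/2$. Now (i) follows from \eqref{eq:power}. The set $A^*\setminus T_{1-\sigma}$ is distributed as $T_\sigma$, so Lemma \ref{lem:cross} gives (ii).

Let $p$ be the probability in (iii), and let $\sigma=sy$ with $0<y\le1$. By Katona's theorem on each layer, with probability at least $(1-\sigma)\gamma_v(\sigma)$ there is $u\in T_{1-\sigma}$ with $(A^*\setminus T_{1-\sigma})+u\in\cG_v$. In that case $T_{1-\sigma}-u\notin\cU_v$. On the other hand, $1-\sigma\ge(1-s)^y$, so \eqref{eq:power} gives $\PP(v\in W(T_{1-\sigma}))\ge p^y$. Hence
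\[\gamma_v(sy)\le\frac{1-p^y}{1-y/6}.\]
If $p\ge1/25$, then $\bar\gamma_v(s)\le\frac65(1-\sqrt p)\le1-p$. If $0<p<1/25$, then $1-\gamma_v(sy)\ge p^y-y/6\ge1/2$ for $y\le2p$, so again $1-\bar\gamma_v(s)\ge p$.
\end{proof}

\subsection{Random symmetrisation}

To \emph{symmetrise} a link $H_S$, start with $y_v=x_v$ on the vertices of its edges and $y_v=0$ elsewhere. While there are two vertices $u,v$ of positive weight in no common edge of $H_S$, choose such a pair by a fixed rule and \emph{merge} it. This means that $u$ receives their combined weight with probability $y_u/(y_u+y_v)$, that $v$ receives it otherwise, and that the other vertex is left with weight zero. The total weight $m=y(V)$ never changes. For the final weights, put $\hat y_v=y_v$ if $y_v\le\sqrt r$, and $\hat y_v=1$ otherwise.

During this process $y^D$ is a supermartingale for every set $D$, and a martingale if the vertices of $D$ are pairwise adjacent in $H_S$. So for an edge $A\supset S$ and $T=A\setminus S$, the density $y^T/x^T$ defines a probability measure $\PP^*$. Under $\PP^*$, vertices of $T$ win all their mergers, and other mergers have their usual law.

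\begin{lemma}\label{lem:sym}
Let $W=W(T)$ and $D\subset W$. The following hold under $\PP^*$.
\begin{enumerate}[label=(\roman*)]
\item $y$ is supported on $T\cup W$, $\EE^*y_w=x_w$ for $w\in W$, and $\EE^*y^D\le x^D$.
\item With probability $1-O(r^{-0.3})$, we have $\hat y(D)\le x(D)+r^{0.9}$ and $\hat y(T)\le m-x(W)+r^{0.9}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the preceding remarks, applied to $T+w$ and $T\cup D$.

For (ii), let $D'$ be $D$ or $V\setminus W$, and call a vertex light if its weight is at most $\sqrt r$. The weight on light vertices of $D'$ can grow only when two light vertices $u,v$ merge, and then by at most the change in $y(D')$. This change is zero if $u$ or $v$ is in $T$, since then neither is in $W$. Otherwise it has conditional mean zero and variance at most $y_uy_v$.

The sum $\sum_vy_v\min\{y_v,2\sqrt r\}\le2r^{3/2}$ never decreases, and it increases by $2y_uy_v$ at each such merger. So the sum of these changes has variance at most $r^{3/2}$. As at most $\sqrt r$ vertices are not light, the second moment bound finishes the proof.
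\end{proof}

\subsection{From random orders to codes}

The two lemmas of this subsection hold for any uniform hypergraph with nonnegative weights. Consider the following process, in which time $\tau$ runs \emph{downwards} from $1$ to $0$. We maintain a set $S$, initially empty, and call a vertex \emph{available} if it lies in an edge of $H_S$. Independently, each available vertex $v$ rings at rate $z_v(\tau)/\tau$. Until a chosen time $t$, each vertex that rings is added to $S$.

\begin{lemma}\label{lem:greedy}
Suppose that $\Phi\ge0$ satisfies $\sum_{A\supset S}x^{A\setminus S}\Phi(S,A)\le1$ for every $S$. Then
\[\sum_Ax^A\,\EE\left[\Phi(A\setminus T_t,A)\exp\left(-\sum_{u\in A}\ln\max\{\ell_u,t\}-\int_t^1U_\tau\frac{d\tau}\tau\right)\right]\le1.\]
In particular,
\begin{equation}\label{eq:greedy}
\sum_Ax^A\exp\left(|A|-\int_0^1\EE U_\tau\frac{d\tau}\tau\right)\le1.
\end{equation}
\end{lemma}
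\begin{proof}
Take $z_v=x_v$. For $S\subset A$, the probability density of adding exactly the vertices $u\in S$, at times $\ell_u>t$, is $\prod_{u\in S}(x_u/\ell_u)\exp(-\int_t^1U_\tau\,d\tau/\tau)$. Multiply by $x^{A\setminus S}\Phi(S,A)$, integrate, and sum over $S$ and $A$. The factor $t^{-|T_t|}$ compensates for the probability that the remaining labels are at most $t$. For \eqref{eq:greedy}, take $t=0$ and $\Phi=\one_{S=A}$, and use Jensen's inequality.
\end{proof}

Inequality \eqref{eq:greedy} plays the role of the entropy bound in \cite{CY,IY,MZ}. To improve on it, we extend the process in two ways.
\begin{itemize}
\item We may choose to symmetrise $H_S$ at time $5/6>t$. Write $y_v(\tau)$ for the weight of $v$ at time $\tau$. The rate $z_v(\tau)$ is a bounded function of $\tau$ and $y_v(\tau)$, and is positive exactly when $y_v(\tau)$ is.
\item At time $t$ we freeze $S$ and let the clocks continue. An available vertex $v$ that first rings at time $\tau\le t$ receives a \emph{mark} $\zeta_v(\tau)$, a chosen function of $\tau$ and $y_v$. All other vertices have mark zero.
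\end{itemize}
For an edge $A$ with labels, call $v$ \emph{active} at time $\tau$ if either $\tau>t$ and $T_\tau\in\cU_v$, or $\tau\le t$ and $T_\tau\in\cG_v$. Put $\tau_w=\sup\{\tau\le t\mid T_\tau\notin\cG_w\}$, and define
\begin{align*}
C&=\sum_{u\in A}\ln\frac{\ell_u\,y_u(\ell_u)}{z_u(\ell_u)}+\int_0^1\sum_{v\text{ active}}z_v(\tau)\frac{d\tau}\tau,\\
R&=\sum_{u\in T_t}(1-\zeta_u(\ell_u))^2+\sum_{\substack{w\notin A\\T_t\in\cU_w}}\int_0^{\tau_w}\zeta_w(\tau)^2z_w(\tau)\exp\left(-\int_\tau^{\tau_w}z_w(\sigma)\frac{d\sigma}\sigma\right)\frac{d\tau}\tau.
\end{align*}

\begin{lemma}\label{lem:code}
We have $\sum_Ax^A\,\EE[e^{-C}(1-R/k)_+]\le1$. The expectation is over the labels and, if we symmetrise, over the law $\PP^*$ associated with $T_{5/6}$.
\end{lemma}
\begin{proof}
Call an edge $A\supset S$ a \emph{leader} if all vertices of $A\setminus S$ ring and, for every other edge $A'\supset S$ close to $A$, the first vertex of $A\triangle A'$ to ring is in $A$. No two leaders are close.

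We first prove a form of Johnson's bound. Let $\zeta$ be the vector of marks. For a leader $A$, put $R_A=\|\one_{A\setminus S}-\zeta\|_2^2$ and $a_A=(1-R_A/k)_+$, and let $a=\sum a_A$. Then
\[k\Big(a^2-\sum a_A^2\Big)\le\frac12\sum_{A,A'}a_Aa_{A'}\|\one_A-\one_{A'}\|_2^2\le a\sum a_AR_A=ak\Big(a-\sum a_A^2\Big),\]
so $a\le1$.

Now fix $A$. Consider the event that each $u\in A$ first rings at time $\ell_u$ and that no $w\notin A$ rings while active. On this event $S=A\setminus T_t$. Moreover, $A$ is a leader. Indeed, if $A'$ is close to $A$ and $w\in A'\setminus A$ is the first vertex of $A\triangle A'$ to ring, at time $\tau$, then $A\setminus A'\subset T_\tau$ and so $w$ is active.

The density of this event is $e^{-C}\prod_uy_u(\ell_u)$, and passing to $\PP^*$ replaces the product by $x^A$. Given the event and the weights, $R_A$ has mean $R$. The lemma follows from $\EE a\le1$ and the convexity of $(1-R_A/k)_+$.
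\end{proof}

\subsection{Reduction to expectations}

To apply Lemma \ref{lem:code}, we need $C$ and $R$ to be small simultaneously. We obtain concentration by removing a few influential vertices from the ground set, in the spirit of Kahn, Kalai and Linial \cite{KKL}. Talagrand's inequality \cite[Theorem 1.5]{Tal} states that a function $Z$ of independent Bernoulli($p$) bits satisfies
\[\operatorname{Var}Z\le K_p\sum_i\frac{\|\nabla_iZ\|_2^2}{\ln(e\|\nabla_iZ\|_2/\|\nabla_iZ\|_1)},\]
where $\nabla_iZ$ is $Z$ minus its average over bit $i$, and $K_p$ depends only on $p$.

Let $U^W_\tau$ and $G^W_\tau$ be the parts of the sums $U_\tau$ and $G_\tau$ that come from $v\in W(T_{5/6})$.

\begin{lemma}\label{lem:conc}
Let $M=M(r)$ tend to infinity slowly enough, and let $I=\{(5/6)^{i/M}\mid1\le i\le M^2\}$. Every edge $A$ has a subset $J$ of size $o(r)$ with the following property. For the ground set $A\setminus J$, with probability $1-o(1)$, all of $U_\tau,G_\tau,U_\tau^W,G_\tau^W$ with $\tau\in I$ are within $r/M^2$ of their means.
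\end{lemma}
\begin{proof}
It suffices to treat fixed $M$. Choose $J$ to minimise $|J|\sqrt{\ln r}$ plus the sum of the means of these $4M^2$ variables. Then $|J|\le4M^2r/\sqrt{\ln r}$.

Put $p=(5/6)^{1/M}$, give each vertex of $A\setminus J$ a sequence of $M^2$ Bernoulli($p$) bits, and realise $T_{p^i}$ as the set of vertices whose first $i$ bits are $1$. Each of our variables $Z$ is an increasing function of the bits with values in $[0,r]$. Setting a bit to $0$ lowers its mean by no more than adding the corresponding vertex to $J$ would, and hence by at most $\sqrt{\ln r}$. So $\|\nabla_iZ\|_1\le2\sqrt{\ln r}$ and $\|\nabla_iZ\|_2^2\le2r\sqrt{\ln r}$. Each term of Talagrand's sum is at most $\sqrt r$ if $\|\nabla_iZ\|_2\le r^{1/4}$, and is $O(r/\sqrt{\ln r})$ otherwise. Thus $\operatorname{Var}Z=o(r^2)$.
\end{proof}

These variables are monotone in $\tau$, and $\EE G_\tau\le\tau r$ for $\tau\le1/2$. It follows that the integrals of these variables appearing below are also within $o(r)$ of their means with probability $1-o(1)$. The range $\tau<\min I$ contributes $o(r)$ by Markov's inequality.

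\section{Proof of Theorem \ref{thm:density}}\label{sec:density}

We prove the following statement, which also yields stability.

\begin{theorem}\label{thm:main}
There is $\kappa>0$ such that for every large $r$ and $(1/4-\kappa)r\le k\le r/2$, the following holds for some $\eta>0$. Suppose that no two edges of $H$ share $r-1$ vertices, that $P\ge1-\eta$, and that $\partial P/\partial x_v\ge(1-\eta)P$ for all $v$. Then $H$ is a single edge on $r$ vertices.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:density}]
A single edge is $\cF_{r,k}$-hom-free, which gives the lower bound. For the upper bound, take a nonempty $\cF_{r,k}$-hom-free $H$ and nonnegative weights of minimal support that maximise $P$. Restrict $H$ to this support. Then $P\ge1$, and by the usual Lagrangian argument \cite{Kee}, all partial derivatives equal $P$ and every pair of vertices lies in an edge.

If $A$ and $A-u+w$ were distinct edges, then $\{u\}\in\cG_w$. An edge through $u$ and $w$ would give $A-u\in\cU_w$, contradicting Lemma \ref{lem:cross}. So Theorem \ref{thm:main} applies, and $P=1$.
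\end{proof}

To prove Theorem \ref{thm:main}, we divide the edges according to their \emph{defect}
\[d(A)=r\int_0^{1/5}(1-\gamma(\tau))\,d\tau,\]
computed with ground set $A$. In a complete $r$-partite $r$-graph, every edge has defect zero.

\subsection{Three inequalities}

For $\mu\ge0$ and $0<t<1$, put $q=t/(\mu+t)$ and
\[f(\mu,t)=\int_t^1\ln\Big(1+\frac\mu\tau\Big)d\tau-\ln(1+\mu).\]
With $c(q)=0.9\min\{q,0.4\}$, define
\[\omega_1=\min\Big\{0.6q-\frac{q^2}8,\frac14\Big\},\quad\omega_2=\min\Big\{\frac q2,\frac13\Big\},\quad\omega_3=\min\Big\{1.8c(q)-\frac{c(q)^2}q,\frac25\Big\}.\]
Given $\mu$, let $t_i$ be any solution of $t(1-\omega_i(q))=1/4$. One exists by continuity. All three are at least $1/4$, and $t_1\le1/3$, $t_2\le3/8$ and $t_3\le5/12$.

\begin{lemma}\label{lem:num}
\begin{enumerate}[label=(\roman*)]
\item $f(\mu,t_1)<0.014$ for $\mu\ge0$.
\item $f(\mu,t_2)<0$ for $0<\mu<1/3$.
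\item $f(\mu,t_3)<-1/(30\mu+29)$ for $\mu\ge0.22$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $\mu>0$. Integration gives $f(\mu,t_i)=\mu\ln(N/\phi)$, where
\[\phi=q^{-q/(1-q)},\qquad N=\frac{(1-q)(1+\mu)}\mu=1+3q-4q\omega_i,\qquad\frac1\mu=\frac{4q(1-\omega_i)}{1-q}.\]
Since $\ln\phi=1+\int_0^1\ln(y+(1-y)q)\,dy$, the function $\phi$ is a geometric mean of linear functions, and so is concave. Its values at $0,1/2,1$ are $1,2,e$. Hence $\phi\ge1+2q$ on $[0,1/2]$ and $\phi\ge2+1.43(q-1/2)$ on $[1/2,1]$.

We claim that on $(0,1/2]$, $\phi$ exceeds both
\[p_1=1+2.944q-2.534q^2+q^3/2\qquad\text{and}\qquad p_2=1+3q-8q^2/3.\]
In the table, $\phi$ is rounded down and $\max\{p_1,p_2\}$ is rounded up.
\[\begin{array}{c|cc@{\qquad}c|cc}
q&\phi&\max\{p_1,p_2\}&q&\phi&\max\{p_1,p_2\}\\\hline
0.05&1.1707&1.1434&0.30&1.6752&1.6687\\
0.10&1.2915&1.2734&0.35&1.7599&1.7415\\
0.15&1.3976&1.3900&0.40&1.8420&1.8042\\
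0.20&1.4953&1.4934&0.45&1.9219&1.8573\\
0.25&1.5874&1.5855&0.50&2.0000&1.9010
\end{array}\]
Each gap is at least $0.0019$. Since $(\phi-p_j)''\le16/3$, interpolation loses at most $\frac{16}3\cdot0.05^2/8<0.0017$. On $(0,0.05]$, concavity gives $\phi\ge1+3.4q$. This proves the claim.

(i) If $q\le1/2$, then $1/\mu\ge4q(1+0.4q)$, so
\[\phi e^{0.014/\mu}\ge\phi+0.056q+0.134q^2>\max\{1+3q-2.4q^2+q^3/2,\ 1+2q\}=N.\]
If $q>1/2$, then $N=1+2q$ and $\mu\le\frac23(1-q)$, so $f\le\mu(N/\phi-1)\le0.19(1-q)(q-1/2)<0.012$.

(ii) Here $1/2<q<1$, and $N=\max\{1+3q-2q^2,1+5q/3\}\le2+\frac43(q-1/2)<\phi$.

(iii) Suppose that $q\le0.4$. Then $N=1+3q-3.24q^2$ and $\mu\ge0.55$. Put $y=1/(29\mu(1+\mu))\le0.041$. As $(1-0.81q)^2\le1-q$, we have $Ny\le16q^2/29$. Hence $Ne^y\le N+1.03Ny\le p_2<\phi$, and $f<-1/(29\mu+29)$.

For $q\ge0.4$, we have $N=\max\{1.5184+0.408q,1+1.4q\}$. This is convex, so upper bounds on $N/\phi$ need only be checked at endpoints. If $q\le0.5$, then $N/\phi\le0.92$ and $\mu\ge t_3\ge0.36$. Otherwise $0.5<q<0.66$, $N/\phi\le0.87$ and $\mu\ge0.22$. In both cases $f<-0.029<-1/(30\mu+29)$.
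\end{proof}

\subsection{Edges of large defect}

\begin{proposition}\label{prop:large}
For every $\eps>0$ there is $\kappa>0$ such that, if $r$ is large and $k\ge(1/4-\kappa)r$, then
\[\sum_{A:\,d(A)\ge\eps r}x^A\le e^{-\kappa r}.\]
\end{proposition}
\begin{proof}
Fix $A$ with $d(A)\ge\eps r$, and take $J$ from Lemma \ref{lem:conc}. We use the ground set $A\setminus J$, which can only decrease $\gamma$, and run the process of Lemma \ref{lem:code} on $H_J$. We will show that, with probability $1-o(1)$, some choice of parameters gives
\begin{equation}\label{eq:goal}
C\le-2\kappa r\qquad\text{and}\qquad R\le(1/4-2\kappa)r
\end{equation}
for the edge $A\setminus J$.

Each choice is described by boundedly many numbers in compact ranges. Rounding $t$ down to a point of $I$, and the others to multiples of $1/r$, changes our bounds by $o(r)$. So $r^{O(1)}$ choices suffice. Multiply the inequality of Lemma \ref{lem:code} by $x^J$, and sum over these choices and over all $J$ of size $o(r)$. Since $\sum_{|J|=i}x^J\le r^i/i!$, the right-hand sides sum to $e^{o(r)}$. Thus \eqref{eq:goal} implies the proposition.

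Below, $\lesssim$ denotes an inequality that holds up to $o(1)$ with probability $1-o(1)$.

\medskip\noindent\textbf{Bounds on the means.}
Let $W=W(T_{5/6})$, and put
\[\xi(\tau)=\frac{\EE U_\tau}r,\qquad\gamma_0=\bar\gamma(1/6),\qquad\alpha=\frac65\Big(1-\frac{\gamma_0}6-\frac{\EE x(W)}r\Big).\]
Lemma \ref{lem:upsets} gives
\begin{equation}\label{eq:alpha}
\alpha\ge\gamma_0\qquad\text{and}\qquad\EE[U_{5/6}-x(W)]\le\tfrac56\alpha r.
\end{equation}
Define $\xi'(\tau)=\alpha\tau+\EE U^W_\tau/r$ for $\tau\le5/6$, and $\xi'(\tau)=\xi(\tau)$ otherwise. If $v\notin W$ is counted in $U_{5/6}$, then $T_{5/6}-u\notin\cU_v$ for some $u$, and $v$ is counted in $U_\tau$ only if $u\in T_\tau$. So for $\tau\le5/6$, the vertices outside $W$ contribute at most $\alpha\tau r$ to $\EE U_\tau$. In particular, $\xi\le\xi'$.

Now condition on $T_{5/6}$, and let $\gamma'_w$ be the functions of Lemma \ref{lem:upsets} for this ground set. The function
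\[\nu(\sigma)=\alpha+\frac6{5r}\,\EE\sum_{w\in W}x_w\gamma_w'(6\sigma/5)\]
is nondecreasing on $(0,5/6]$, and that lemma gives
\begin{align}
\xi'(5/6-\sigma)&\le1-\gamma_0/6-\sigma\nu(\sigma)&&(\sigma\le5/6),\label{eq:nu1}\\
\sigma\nu(\sigma)&=\alpha\sigma+\EE G^W_\sigma/r\ge\sigma\gamma(\sigma)&&(\sigma\le5/12).\label{eq:nu2}
\end{align}
Put $\beta=\bar\nu(5/12)$, so that $\beta\ge\alpha\ge\gamma_0$ and $\beta\ge\bar\gamma(1/4)$.

Write $g\preceq_tg'$ if $g(t)\le g'(t)$ and $\int_t^1pg\le\int_t^1pg'$ for every nonnegative nonincreasing $p$. Apply Chebyshev's integral inequality to \eqref{eq:nu1} and to $\xi(1-\sigma)\le1-\sigma\gamma(\sigma)$. This gives
\begin{equation}\label{eq:dom1}
\xi'\preceq_t1-\gamma_0(1-\tau)-(\beta-\gamma_0)(5/6-\tau)_+\qquad(t\le5/12).
\end{equation}
For $7/12\le\sigma_0\le1$, define
\[B^*(\sigma_0)=\max\left\{\frac2{\sigma_0^2}\int_0^{\sigma_0}\sigma\gamma(\sigma)\,d\sigma,\ \ \gamma_0+\Big(1-\frac1{6\sigma_0}\Big)^2(\beta-\gamma_0)\right\}.\]
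The two entries are the means over $[0,\sigma_0]$, with weight $\sigma$, of the nondecreasing functions $\gamma$ and $\gamma_0+(\beta-\gamma_0)(1-\frac1{6\sigma})_+$. So another application gives
\begin{equation}\label{eq:dom2}
\xi\preceq_t1-B(1-\tau)\qquad\text{whenever }t\le1-\sigma_0\text{ and }B\le B^*(\sigma_0).
\end{equation}
Taking $t=0$ shows that $B^*(\sigma_0)\le1$.

\medskip\noindent\textbf{The process without symmetrisation.}
Suppose that $t\le1/2$ and $z_v(\tau)=x_v\rho(\tau)$, with $\rho$ bounded above and away from zero. By Lemma \ref{lem:conc} and the law of large numbers,
\begin{equation}\label{eq:cost}
\frac Cr\lesssim\int_t^1\Big(\frac{\rho\xi}\tau-1-\ln\rho\Big)d\tau+\int_0^t(\rho\gamma-1-\ln\rho)\,d\tau.
\end{equation}
Let $B\ge0.1$ and $t\ge1/4$ be as in \eqref{eq:dom2}. Put $\mu=1/B-1$, so that $1-B(1-\tau)=B(\mu+\tau)$. Take $a\in\{0,1/4\}$, and let $\theta$ be the mean of $\gamma/B$ over $[0,t]$ with weight $1-a\tau/t$. Suppose that $\theta\le\theta^*\le1$. Set
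\[a_i=\frac1{i+1}-\frac a{i+2},\qquad K=\frac{a_1}{\min\{q,2/3\}}-a_2\theta^*,\qquad\lambda=e^{-a_0(\theta^*-\theta)},\]
and choose
\[\rho(\tau)=\begin{cases}\tau/(B(\mu+\tau)),&\tau>t,\\ \lambda(1-a\tau/t)/B,&\tau\le t,\end{cases}\qquad\zeta_v(\tau)=c\tau/t.\]
Let $\psi_a=\int_0^1(-\ln(1-ay)-ay)\,dy$, so $\psi_0=0$ and $\psi_{1/4}<0.012$. Then \eqref{eq:dom2} and \eqref{eq:cost} give
\begin{equation}\label{eq:C1}
C/r\lesssim f(\mu,t)+t\psi_a-a_0t(1-\theta^*).
\end{equation}
The second sum in $R$ is at most $\int_0^t(c\tau/t)^2\rho\,(U_t-G_\tau)\,d\tau/\tau$. Chebyshev's integral inequality therefore gives
\[R/r\lesssim t\big(1-c+c^2/3+c^2\lambda(a_1/q-a_2\theta)\big).\]
For both values of $a$ we have $a_0K\ge a_0(3a_1/2-a_2)\ge a_2$. Hence
\[\lambda(a_1/q-a_2\theta)\le\lambda K(1+a_0(\theta^*-\theta))\le K.\]
Taking $c=1/(2/3+2K)$, we obtain
\begin{equation}\label{eq:R1}
\frac Rr\lesssim t\Big(1-\frac1{4/3+4K}\Big).
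\end{equation}

We now distinguish four cases. In each, we bound $C/r$ by a negative constant and $R/r$ by $1/4$. The inequalities of Lemma \ref{lem:num} are used on compact ranges, so they hold with margins depending only on $\eps$.

\medskip\noindent\textbf{Case 1.} $\bar\gamma(1/4)\le0.1$.

Take $t=0.24$ and $\zeta=0$, with $\rho=\tau$ above $t$ and $\rho=10$ below $t$. Then $R/r\lesssim0.24$, and \eqref{eq:cost} gives $C/r\lesssim\int_{0.24}^1\ln(1/\tau)\,d\tau-0.24\ln10<-0.1$.

From now on we assume $\bar\gamma(1/4)>0.1$, so that $\beta$ and $B^*(\sigma_0)$ exceed $0.1$.

\medskip\noindent\textbf{Case 2.} $\gamma_0\le0.8\beta$.

Take $B=B^*(2/3)\ge\frac{73}{64}\gamma_0$, $t=t_1$ and $a=1/4$. The weight $1-\tau/(4t)$ has integral $\Lambda=\frac16-\frac1{288t}$ on $[0,1/6]$, where the weighted mean of $\gamma$ is at most $\gamma_0$. It has integral $7t/8-\Lambda$ on $[1/6,t]$. There the weighted mean of $\gamma$ is at most its mean over $[1/6,2/3]$ with weight $\tau$, which is at most $(16B-\gamma_0)/15$. Since $1/4\le t\le1/3$,
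\[a_0t(1-\theta)\ge\frac{16\Lambda-7t/8}{15}\Big(1-\frac{\gamma_0}B\Big)\ge\frac{53}{360}\cdot\frac9{73}>0.018.\]
Define $\theta^*$ by $a_0t(1-\theta^*)=0.018$. By \eqref{eq:C1} and Lemma \ref{lem:num}(i), $C/r\lesssim f(\mu,t_1)-0.014<0$. Also $\theta^*\ge0.9177$, so with $q'=\min\{q,2/3\}$,
\[\frac1{4/3+4K}\ge\frac1{5/(3q')+0.34}\ge0.6q'-\frac{q'^2}8\ge\omega_1(q).\]
Thus \eqref{eq:R1} gives $R/r\lesssim1/4$.

\medskip\noindent\textbf{Case 3.} $\gamma_0>0.8\beta$ and $\beta>0.84$.

Here $B^*(5/8)\ge(0.8+0.2\cdot\frac{121}{225})\beta>0.76$. Take $B=\max\{0.76,\bar\gamma(3/8)\}\le B^*(5/8)$, $t=t_2$, $a=0$ and $\theta^*=1$. The assumption on the defect gives $\bar\gamma(3/8)\le1-\eps$, so $\mu$ lies in a compact subinterval of $(0,1/3)$. Now \eqref{eq:C1}, \eqref{eq:R1} and Lemma \ref{lem:num}(ii) give $C/r\lesssim f(\mu,t_2)<0$ and $R/r\lesssim t_2(1-\omega_2)=1/4$.

\medskip\noindent\textbf{Case 4.} $\gamma_0>0.8\beta$ and $\beta\le0.84$.

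In this case we symmetrise. Put $\mu=1/\beta-29/30>0.22$. By \eqref{eq:dom1}, $\xi'\preceq_t\beta(\mu+\tau)$ for all $t\le5/12$. Let $\rho=\tau/(\beta(\mu+\tau))$ and $g_v=\hat y_v/\beta$. For $0\le c\le1/2$, choose
\[z_v(\tau)=\begin{cases}x_v\rho(\tau),&\tau>5/6,\\\hat y_v\rho(\tau),&t<\tau\le5/6,\\\min\{g_v,1\},&\tau\le t,\end{cases}\qquad\zeta_v(\tau)=\begin{cases}c(\tau/t)^{(1-g_v)/2},&g_v\le1,\\c\sqrt{g_v},&g_v>1.\end{cases}\]
Write $\langle\cdot\rangle$ for $\frac6{5r}$ times a sum over $u\in T_{5/6}$. By \eqref{eq:alpha} and Lemmas \ref{lem:sym}(ii) and \ref{lem:conc}, we have $\langle g\rangle\lesssim\alpha/\beta$. Hence
\[\Delta=\alpha/\beta-\langle g\rangle+\langle(\sqrt g-1)_+^2\rangle\]
lies in $[-o(1),1]$, and we may treat it as nonnegative.

Given $T_{5/6}$, its labels are independent of $y$. As $\hat y\le\sqrt r$, the sums over its vertices below are within $o(r)$ of their conditional means, by the second moment bound. Also, Lemma \ref{lem:sym}(ii) shows that replacing $x$ by $\hat y$ increases $U^W_\tau$ and $G^W_\tau$ by at most $r^{0.9}$ for all $\tau\in I$. By Lemma \ref{lem:sym}(i), it does not increase their means, so $\tau<\min I$ remains negligible. Finally, $\sum_u\ln(y_u/\hat y_u)\le\sqrt r\ln r$.

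We estimate $C$ as in \eqref{eq:cost}, using $\sum_u\ln\ell_u=-r+o(r)$. The times above $t$ contribute to $C/r$ at most
\[\int_t^1\Big(\frac{\rho\xi'}\tau-1-\ln\rho\Big)d\tau\le\int_t^1\ln\Big(\beta\Big(1+\frac\mu\tau\Big)\Big)d\tau.\]
By \eqref{eq:nu2} and the inequality $\min\{g,1\}+\ln\max\{g,1\}\le g-(\sqrt g-1)_+^2$, the times below $t$ contribute at most
\[t\Big(\ln\beta-1+\langle g-(\sqrt g-1)_+^2\rangle+\frac{\bar\nu(t)-\alpha}\beta\Big)\le t\ln\beta-t\Delta.\]
Since $\beta(1+\mu)=1+1/(30\mu+29)$, we obtain
\begin{equation}\label{eq:C2}
\frac Cr\lesssim f(\mu,t)+\frac1{30\mu+29}-t\Delta.
\end{equation}

In $R$, the term of a vertex $w\notin A$ is at most $c^2g_w$. If $g_u\le1$, then the mean of $(1-\zeta_u)^2$ over $[0,t]$ is
\[1-\frac{4c}{3-g_u}+\frac{c^2}{2-g_u}=1-c(1+g_u)+c^2g_u-c(1-g_u)^2\Big(\frac1{3-g_u}-\frac c{2-g_u}\Big),\]
and the last bracket is nonnegative. If $g_u>1$, this mean is $1-c(1+g_u)+c^2g_u+c(\sqrt{g_u}-1)^2$. Using $\alpha\ge0.8\beta$ and $\xi'(t)\le\beta(\mu+t)$, we get
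\begin{equation}\label{eq:R2}
R/r\lesssim t(1-1.8c+c\Delta)+c^2(\mu+t).
\end{equation}

Let $q=t_3/(\mu+t_3)$, $c=c(q)$ and $\chi=c/(1-1.8c+c^2)$. Take $t=t_3/(1+\chi\Delta)$, which does not depend on the labels in $T_{5/6}$. The right side of \eqref{eq:R2} is then at most $t_3(1-\omega_3)=1/4$. If this $t$ is below $1/4$, use $t=1/4$ and zero marks instead. Either way,
\[f(\mu,t)-f(\mu,t_3)\le(t_3-t)\ln(1+4\mu)\le t\Delta\cdot\chi\ln(1+1/q),\]
where $4\mu\le1/q$ because $\omega_3\le q$. The function $\chi\ln(1+1/q)$ increases up to $q=0.4$ and decreases afterwards, and its maximum is below $0.94$. So \eqref{eq:C2} and Lemma \ref{lem:num}(iii) bound $C/r$ by a negative constant.

\medskip
It remains to make the bound on $R$ strict. We decrease $\lambda$ slightly in Cases 2 and 3, and decrease $t$ slightly in Case 4. This lowers the bound on $R/r$ by a constant and keeps the bound on $C/r$ negative, which proves \eqref{eq:goal}.
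\end{proof}

\subsection{Edges of small defect}

For the remaining edges we cannot afford to lose even a constant factor. For $T\subset A$, let $\gamma_w^T$ be the function $\gamma_w$ for the ground set $T$, and put
\[\delta_w=1-\bar\gamma_w^T(1/2),\qquad X(T)=\sum_{w\in W(T)}x_w\delta_w,\qquad\eps_1=10^{-7}.\]

\begin{lemma}\label{lem:link}
Let $|S|=r-j$, and let $m$ be the total weight of the vertices that lie in edges of $H_S$. Then
\[\sum_{T\in H_S:\ x(W(T))\le\eps_1r}x^Te^{X(T)/4}\le(1+e^{-\Omega(r)})\,e^{m-j}.\]
\end{lemma}
\begin{proof}
Symmetrise $H_S$ to obtain $y$. Call $T\in H_S$ \emph{good} if $\|y-\one_T\|_1\le k$, and \emph{bad} otherwise. Any two good edges are close. So in the $j$-graph of good edges, the family $\cU_w$ of an edge $T$ is contained in the family $\cG_w$ of $S\cup T$. By Lemma \ref{lem:upsets} with ground set $T$, and Chebyshev's integral inequality,
\[\int_0^1\PP(T_\tau\in\cG_w)\frac{d\tau}\tau\le\int_0^{1/2}\Big(\gamma_w^T(\sigma)+\frac{1-\sigma\gamma_w^T(\sigma)}{1-\sigma}\Big)d\sigma\le1-(1-\ln2)\delta_w.\]
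Put $Y(T)=\sum_{w\in W(T)}y_w\delta_w$. Applying \eqref{eq:greedy} to the good edges with weights $y$, we get
\begin{equation}\label{eq:good}
\sum_{T\text{ good}}y^Te^{Y(T)/4}\le e^{m-j}.
\end{equation}

Let $\lambda=10^{-3}$, and call $T$ \emph{tame} if $\prod_{w\notin T}(1+y_w/\lambda)\le e^{r/5000}$. The inequality $\ln a\le a-1-(\sqrt a-1)^2$ gives
\[\sum_{u\in T}\ln(y_u+\lambda)\le m-j+\lambda r-y(V\setminus T)-\sum_{u\in T}(\sqrt{y_u+\lambda}-1)^2.\]
If $T$ is bad, then $y(V\setminus T)\ge r/10$ or $\sum_{u\in T}|y_u+\lambda-1|\ge r/10$. Since $\sum_{u\in T}(\sqrt{y_u+\lambda}+1)^2\le5r$, Cauchy--Schwarz shows that the right side above is then at most $m-j-r/1000$. The probabilities $\prod_{u\in T}\frac{y_u}{y_u+\lambda}\prod_{w\notin T}\frac\lambda{y_w+\lambda}$ have sum at most $1$, so
\begin{equation}\label{eq:bad}
\sum_{T\text{ bad and tame}}y^T\le e^{m-j-r/1250}.
\end{equation}

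Now fix $T$ with $x(W(T))\le\eps_1r$. By Lemma \ref{lem:sym}(i) and Markov's inequality, $T$ is tame with $\PP^*$-probability at least $1-e^{-r/10^4}$. The variable $\Psi=e^{X/4}(1+(Y-X)/4)$ has $\PP^*$-mean $e^{X/4}$, and it is at most both $e^{Y/4}$ and $re^{X/4}$. Hence
\[(1-re^{-r/10^4})\,x^Te^{X/4}\le\EE[y^T\Psi\one_{T\text{ tame}}].\]
Sum over $T$, and use \eqref{eq:good}, \eqref{eq:bad} and $X\le\eps_1r$.
\end{proof}

\begin{proposition}\label{prop:small}
There is an absolute constant $\eps>0$ such that
\[\sum_{A:\,d(A)\le\eps r}x^Ae^{d(A)/10}\le1+e^{-\Omega(r)}.\]
\end{proposition}
\begin{proof}
Fix $A$ with $d=d(A)\le\eps r$, and put $h=r(1-\gamma)$. This function is nonincreasing, and $\EE U_{1-\sigma}\le(1-\sigma)r+\sigma h(\sigma)$. Let $s$ range over the fifty values $2^{-3},\dots,2^{-52}$, and put $E_s=2sd+sh(s)$. Since $\sum_ssh(s)\le2d$, the average of $E_s$ is at most $d/20$.

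For each $s$, write $T=T_{1-s}$, and let $\mathcal E_s$ be the event that $x(W(T))\le\eps_1r$. Define
\[Z_s=\sum_{u\in A}\ln\max\{\ell_u,1-s\}+\int_{1-s}^1U_\tau\frac{d\tau}\tau+U_{1-s}-|T|-\frac{X(T)}4\]
and $Q_s(A)=\EE[e^{-Z_s}\one_{\mathcal E_s}]$. Lemmas \ref{lem:greedy} and \ref{lem:link} give $\sum_Ax^AQ_s(A)\le1+e^{-\Omega(r)}$.

The first sum in $Z_s$ has mean $-sr$, and the integral has mean at most $sr+2sd$. Hence $\EE Z_s\le E_s-\EE X(T)/4$. Also $|Z_s|\le2r$. By \eqref{eq:power}, Markov's inequality and Lemma \ref{lem:upsets}(iii), the probability $p$ that $\mathcal E_s$ fails satisfies
\[p\le\PP\big(x(W(T_{1-s/2}))>\eps_1r\big)^2\le\Big(\frac{2d}{s\eps_1r}\Big)^2\le\frac d{100r},\]
provided that $\eps$ is small enough. Conditioning on $\mathcal E_s$ changes $\EE Z_s$ by at most $4rp$. So Jensen's inequality gives
\begin{equation}\label{eq:Qs}
\ln Q_s(A)\ge-\EE Z_s-5rp\ge\EE X(T)/4-E_s-d/20.
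\end{equation}

Next, let $Q_0(A)=\exp(r-\int_0^1\EE U_\tau\,d\tau/\tau)$, so that $\sum_Ax^AQ_0(A)\le1$ by \eqref{eq:greedy}. We split the integral into three ranges. The range $[1-s,1]$ contributes at most $sr+2sd$, as above. If $|T_\tau|\le k$, then $U_\tau=G_\tau$. So by the Chernoff bound, the range $[0,1/5]$ contributes at most $r/5-d+e^{-\Omega(r)}$.

In the middle range, write $\tau=(1-s)(1-\sigma)$, where $\sigma\le4/5$. A vertex outside $W(T)$ that is counted in $U_{1-s}$ remains counted only while a particular vertex of $T$ stays in $T_\tau$. Together with Lemma \ref{lem:upsets}(ii), this gives
\[\EE[U_\tau\mid T]\le(1-\sigma)U_{1-s}+\sigma\sum_{w\in W(T)}x_w(1-\gamma_w^T(\sigma)).\]
As $\int_0^{4/5}\frac\sigma{1-\sigma}\,d\sigma<1$, Chebyshev's integral inequality bounds the contribution of this range by $(4/5-s)r+sh(s)+\EE X(T)$. Therefore
\begin{equation}\label{eq:Q0}
\ln Q_0(A)\ge d-E_s-\EE X(T)-e^{-\Omega(r)}.
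\end{equation}

By \eqref{eq:Qs}, \eqref{eq:Q0} and convexity, the average over $s$ of $\frac15Q_0(A)+\frac45Q_s(A)$ is at least $\exp(d/5-d/25-d/20-e^{-\Omega(r)})$. Multiplying by $x^A$ and summing proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\eps$ from Proposition \ref{prop:small}, and then $\kappa\le0.01$ from Proposition \ref{prop:large}. For $w\notin A$, all members of $\cG_w$ have at least two elements, so $\gamma_w(\tau)\le1/2$ for $\tau\le r^{-2}$. Thus $d(A)\ge(r-x(A))/(2r^2)$. If $x(A)\le r-1$ for every edge, the two propositions give
\[P\le e^{-\kappa r}+(1+e^{-\Omega(r)})e^{-1/(20r^2)}<1-\frac1{30r^2},\]
a contradiction for small $\eta$.

So some edge $A$ has $a=r-x(A)<1$. Note that $x^A\le e^{-a}$. Every other edge misses at least two vertices of $A$, so
\[2(P-e^{-a})\le\sum_{A'\in H}x^{A'}|A\setminus A'|=rP-\sum_{u\in A}x_u\frac{\partial P}{\partial x_u}\le(a+\eta r)P.\]
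Since $P\ge1-\eta$ and $2(1-e^{-a})\ge1.2a$, we get $a=O(\eta r)$. If there were a vertex $w\notin A$, every edge through it would contain another vertex outside $A$. Then $\partial P/\partial x_w\le ar^{r-2}$, which is impossible for $\eta$ small in terms of $r$. Hence $V=A$.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

With Theorem \ref{thm:main} available, we can follow the route taken in \cite{L} and \cite{IY}. Now $r$ and $k$ are fixed. Call an $n$-vertex $r$-graph \emph{$\eps$-dense} if $n\ge1/\eps$ and its minimum degree is at least $(1-\eps)(n/r)^{r-1}$.

Let $\pi(\cF)=r!/r^r$, and let $\mathfrak H$ be a class of $\cF$-free $r$-graphs that is closed under taking subgraphs. With respect to $\mathfrak H$, the family $\cF$ is
\begin{itemize}
\item \emph{degree-stable} if, for some $\eps>0$, every $\eps$-dense $\cF$-free $r$-graph is in $\mathfrak H$;
\item \emph{vertex-extendable} if the same holds for those $r$-graphs that can be brought into $\mathfrak H$ by deleting one vertex;
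\item \emph{edge-stable} if every $\cF$-free $r$-graph with $n$ vertices and $(1-o(1))(n/r)^r$ edges can be brought into $\mathfrak H$ by deleting $o(n^r)$ edges.
\end{itemize}
An $r$-graph is \emph{2-covered} if each pair of its vertices lies in an edge.

\begin{theorem}[{\cite[Theorem 1.7]{LMR}, \cite[Theorem 1.1]{HLZ}}]\label{thm:stab}
Suppose that $\cF$ is vertex-extendable with respect to $\mathfrak H$. Then it is degree-stable under either of the following conditions.
\begin{enumerate}[label=(\roman*)]
\item Blowups of $\cF$-free $r$-graphs are $\cF$-free, and $\mathfrak H$ contains all blowups of 2-covered $\cF$-free $r$-graphs.
\item $\cF$ is edge-stable with respect to $\mathfrak H$.
\end{enumerate}
\end{theorem}

We also need a result of Liu \cite[Proposition 4.1]{L}, whose short proof we include.

\begin{lemma}\label{lem:extend}
For small $\eps$, if $H$ is $\eps$-dense and $\Delta_{(r-1,1)}$-free, and $H-v$ is $r$-partite, then $H$ is $r$-partite.
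\end{lemma}
\begin{proof}
Let $\eps\to0$. The degree condition forces each part of $H-v$ to have size $(1+o(1))n/r$, and the link of each of its vertices to contain all but $o(n^{r-1})$ transversals of the other parts. Two vertices whose links share $\Omega(n^{r-1})$ sets lie in no common edge, since one of these sets would avoid that edge and complete a tent. Thus each edge through $v$ meets each part at most once. Some part is missed by $\Omega(n^{r-1})$ of these edges. By the same observation, $v$ can be added to that part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $\mathcal T$ consist of the homomorphic images of members of $\cF_{r,k}$. Being $\mathcal T$-free is the same as being $\cF_{r,k}$-hom-free. So this property is preserved by blowups, and $\pi(\mathcal T)=r!/r^r$. Let $\mathfrak H$ consist of the subgraphs of blowups of 2-covered $\mathcal T$-free $r$-graphs.

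For small $\eps$, every $\eps$-dense member of $\mathfrak H$ is $r$-partite. To see this, suppose that it is a spanning subgraph of a blowup of such an $r$-graph $H$. Delete the vertices of $H$ whose classes are empty, and weight each other vertex by $r/n$ times the size of its class. As in the proof of Theorem \ref{thm:density}, no two edges of $H$ share $r-1$ vertices. The degree condition gives $\partial P/\partial x_v\ge1-\eps$ for all $v$, and hence $1-\eps\le P\le1$. So $H$ is a single edge by Theorem \ref{thm:main}.

By Lemma \ref{lem:extend}, $\mathcal T$ is therefore vertex-extendable with respect to $\mathfrak H$. Theorem \ref{thm:stab}(i) and the previous paragraph show that $\mathcal T$ is degree-stable with respect to the $r$-partite $r$-graphs. Hence it is also edge-stable \cite[Fact 2.5]{LMR}. By the Hypergraph Removal Lemma \cite{Gow}, an $\cF_{r,k}$-free $r$-graph becomes $\mathcal T$-free after the deletion of $o(n^r)$ edges, so $\cF_{r,k}$ is edge-stable too. Lemma \ref{lem:extend} and Theorem \ref{thm:stab}(ii) now give $\eps>0$ such that every $\eps$-dense $\cF_{r,k}$-free $r$-graph is $r$-partite.

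Finally, take an $\cF_{r,k}$-free $r$-graph with $n$ vertices and at least $|T^r(n)|$ edges. While it is not $\eps$-dense, delete a vertex of minimum degree. Each of the first $n/2$ deletions increases the excess over the size of the corresponding $T^r$ by $\Omega(n^{r-1})$. By Theorem \ref{thm:density}, the process therefore stops within $n/2$ steps when $n$ is large. The final $r$-graph is $r$-partite and so has no positive excess. Hence nothing was deleted, and the original $r$-graph is $T^r(n)$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

Let $k(r)$ be the least $k$ with $\pi(\cF_{r,k})=r!/r^r$. We have not determined its asymptotics, and our proof gives nothing new for small $r$. Chao and Yu's lower bound comes from a code on $2r$ vertices, and a longer code does slightly better.

\begin{proposition}
For all large $r$, we have $0.118r<k(r)<r/4$.
\end{proposition}
\begin{proof}
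The upper bound is Theorem \ref{thm:density}. Let $k\le0.118r$ and $n=\lfloor3.5r\rfloor$, and let $\mathsf h$ be the binary entropy function with natural logarithms. The greedy Gilbert--Varshamov construction gives an $r$-graph $H$ on $n$ vertices with no two close edges and
\[|H|\ge\frac{\binom nr}{\sum_{i\le k}\binom ri\binom{n-r}i}\ge\Big(\frac nr\Big)^r\exp\big((2.5\ln1.4-\mathsf h(0.118)-2.5\,\mathsf h(0.0472)-o(1))r\big).\]
The constant in the exponent exceeds $0.002$, so $b(H)>r!/r^r$. A homomorphism from a member of $\cF_{r,k}$ would produce two distinct close edges, so $H$ is $\cF_{r,k}$-hom-free.
\end{proof}

\begin{question}
Does $k(r)/r$ converge, and is its limit determined by constant weight codes?
\end{question}

Any upper bound on $k(r)$ also bounds the size of such codes. Matching the greedy construction would therefore require showing that the Gilbert--Varshamov bound is asymptotically sharp at the relevant parameters.

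\subsection{Generalised tents}

For a partition $\lambda=(\lambda_1,\dots,\lambda_m)$ of $r$ with $m\ge2$, the tent $\Delta_\lambda$ has a base and $m$ further edges. These meet the base in disjoint sets of sizes $\lambda_1,\dots,\lambda_m$, and any two of them meet exactly in the apex. Ma and Zhu \cite{MZ} observed that $\Delta_\lambda$ has a homomorphism to $\Delta_{(r-i,i)}$ whenever $i$ is a sum of some of the parts of $\lambda$. Theorem \ref{thm:density} thus has the following consequence.

\begin{corollary}
If $r$ is large and every positive integer up to $r/4$ is a sum of some of the parts of $\lambda$, then $\pi(\Delta_\lambda)=r!/r^r$. In particular, this holds for $\lambda=(\lceil3r/4\rceil,1,\dots,1)$.
\end{corollary}

\subsection{$L$-intersecting hypergraphs}

An $r$-graph is \emph{$L$-intersecting} if the intersection of any two distinct edges has its size in $L$. Liu \cite[Problem 6.2]{L} asked which sets $L$ force the blowup density to be at most $r!/r^r$. An $r$-graph with no two close edges is $\cF_{r,k}$-hom-free, so for large $r$ we can replace the constant $1-1/e$ of \cite{IY} by $3/4$.

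\begin{corollary}
If $r$ is large and $L\subset\{0,1,\dots,\lfloor3r/4\rfloor\}$, then every $L$-intersecting $r$-graph $H$ satisfies $b(H)\le r!/r^r$.
\end{corollary}

\end{document}
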